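\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
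\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title{Bethe--Sommerfeld conjecture in semiclassical settings without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A^0(hD)+\varepsilon B(x,hD)$ be a periodic elliptic operator in $L^2(\bR^d)$, where $d\ge2$ and $\varepsilon\le h^\vartheta$ with arbitrary $\vartheta>0$. Ivrii proved that it has no spectral gaps near a regular level $\tau$ if the surface $\{A^0=\tau\}$ is strongly convex and satisfies a condition on antipodal points. We replace these assumptions by two much weaker ones. The first holds for all analytic symbols. The second holds, at a given level, for every smooth symbol and almost every lattice.

Further, we show by examples that neither can be dropped. In particular, for analytic $A^0$ the regularity of the level alone excludes gaps for all lattices if $d\le3$, and does not if $d\ge4$.
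\end{abstract}

\section{Introduction}

\subsection{Preliminary remarks}

The Bethe--Sommerfeld conjecture concerns the absence of high-energy gaps for periodic operators in dimension $d\ge2$. For smooth potentials it was proved in all dimensions by L.~Parnovski \cite{Par}; see also O.~Veliev \cite{Vel}. It was extended to lower order perturbations of powers of the Laplacian in \cite{BarPar,ParSob}, and to some systems in \cite{LMPPS}. G.~Barbatis and L.~Parnovski \cite{BarPar} expected that more general principal symbols could be allowed.

Our starting point is the paper \cite{Ivr} by V.~Ivrii, which treats general symbols with strongly convex level surfaces in the semiclassical regime. We keep its class of perturbations and ask how much of the geometry is needed.

Let $\Gamma\subset\bR^d$ be a lattice and $\Gamma^*=\{\theta:\theta\cdot\Gamma\subset2\pi\bZ\}$. We consider
\begin{equation}\label{op}
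A_h=A^0(hD)+\varepsilon B(x,hD),\qquad 0\le\varepsilon\le h^\vartheta,\quad\vartheta>0,
\end{equation}
in the Weyl quantization. The symbols are real, $B$ is $\Gamma$-periodic in $x$, and for some $m>0$, $c_0>0$ and all $j\ge0$
\begin{equation}\label{symb}
|\nabla^jA^0|+|\nabla^j_{x,\xi}B|\le C_j(1+|\xi|)^m,\qquad A^0\ge c_0|\xi|^m-C_0 .
\end{equation}
As in \cite{Ivr}, $B$ may depend on $h$, while $A^0$ and the constants do not.

We work in the momentum representation. There a symbol $\sum_{\theta\in\Gamma^*}q_\theta(\xi)e^{i\theta\cdot x}$ acts by
\begin{equation}\label{act}
u(\xi)\mapsto\sum_\theta q_\theta(\xi-h\theta/2)\,u(\xi-h\theta).
\end{equation}
Thus $A_h$ is a direct integral of operators $A_h(p)$ in $\ell^2(p+h\Gamma^*)$, where $p/h$ is the quasimomentum. Their eigenvalues $\lambda_1(p)\le\lambda_2(p)\le\dots$ are continuous in $p$. The range of each $\lambda_n$ is a \emph{spectral band}, and $\Spec(A_h)$ is the union of the bands.

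Put $\Sigma_\lambda=\{A^0=\lambda\}$ and $\nu=\nabla A^0/|\nabla A^0|$. We call $\lambda$ a \emph{regular level} if $\Sigma_\lambda\neq\emptyset$ and $\nabla A^0\ne0$ on $\Sigma_\lambda$. This is the microhyperbolicity condition of \cite{Ivr}.

Theorem 1.1 of \cite{Ivr} says that $\Spec(A_h)\supset[\tau-\epsilon,\tau+\epsilon]$ for small $\epsilon$ and $h$, if $\tau$ is regular and two further conditions hold. The \emph{strong convexity} condition requires the Hessian of $A^0$ to be definite on the tangent spaces of $\Sigma_\tau$. The \emph{antipodal} condition requires a point of $\Sigma_\tau$ near which the surface differs at second order from the translate of its germ at any other point with a parallel normal.

\subsection{Main theorems (statements)}

Let $\lambda$ be regular. For a unit vector $\omega$ put $Z(\omega)=\{\xi\in\Sigma_\lambda:\nu(\xi)=\pm\omega\}$. Near $\xi\in Z(\omega)$ the surface is a graph $\{\xi+u+\varphi(u)\omega:u\perp\omega\}$. Let $Q_\xi$ be the Hessian of $\varphi$ at $0$. Call $\omega$ \emph{regular} if all $Q_\xi$ are non-degenerate; then $Z(\omega)$ is finite. By Sard's theorem the regular directions form an open set of full measure.

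\medskip\noindent\textbf{Condition (U).} The surface $\Sigma_\lambda$ is \emph{unbalanced}: there are a regular $\omega$ and a quadratic form $Q$ such that
\begin{equation}\label{U}
\sum_{\xi\in Z(\omega):\ Q_\xi=Q}\nu(\xi)\cdot\omega\ne0 .
\end{equation}

Under the assumptions of \cite{Ivr} one such sum consists of a single term. Condition (U) persists at nearby levels, because there the sum \eqref{U} splits into several sums of the same kind.

Next, let $I$ be a compact set of regular levels. Denote by $\pi_V$ the orthogonal projection onto a subspace $V$.

\medskip\noindent\textbf{Condition (C).} The normals are \emph{confined} on $I$: there are $\alpha\in(0,1]$ and $L,C,\rho_0>0$ with the following property. Let $\lambda\in I$, $r\ge1$, $0<\rho\le\rho_0$, and let $V$ be spanned by elements of $\Gamma^*$ of length at most $r$. Then for every connected subset $K$ of a translate of $V$,
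\begin{equation}\label{C}
|A^0-\lambda|+|\pi_V\nabla A^0|\le\rho\ \text{ on }K\quad\Longrightarrow\quad\diam\nu(K)\le Cr^L\rho^\alpha .
\end{equation}

This is a weak form of Nekhoroshev's steepness \cite{Nek}. It bounds $\nu(K)$ and not $K$, so flat pieces of $\Sigma_\lambda$ are allowed.

\begin{theorem}\label{main}
Let $d\ge2$ and let \eqref{op}, \eqref{symb} hold. Assume \textup{(C)} on $I$ and \textup{(U)} for each $\lambda\in I$. Let $\sigma,\delta_0>0$. Then for all sufficiently small $h$
\[
\Spec(A_h)\supset\{\lambda:\dist(\lambda,I)\le h^{\delta_0}\}.
\]
Moreover, for each such $\lambda$ a single band contains $[\lambda-t,\lambda+t]$ with $t=h^{(d+1)/2+\sigma}$.
\end{theorem}

We call a component of $\Sigma_\lambda$ \emph{convex} if it bounds a convex body. We call it \emph{outer} if $\nu$ points out of the region which it bounds, and \emph{inner} otherwise.

\begin{theorem}\label{cond}
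\textup{(i)} Condition \textup{(C)} holds for every lattice in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $d=2$;
\item[\textup{(b)}] $d=3$, and no line has contact of infinite order with any $\Sigma_\lambda$, $\lambda\in I$;
\item[\textup{(c)}] all components of $\Sigma_\lambda$, $\lambda\in I$, are convex.
\end{itemize}
\textup{(ii)} For any $d$, $A^0$, $\Gamma$ and any regular $\tau$, condition \textup{(C)} holds on $\{\tau\}$ for the lattice $O\Gamma$, for almost every $O\in SO(d)$.

\smallskip\noindent\textup{(iii)} Condition \textup{(U)} holds at a regular level $\tau$ in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $A^0$ is real-analytic;
\item[\textup{(b)}] all components are convex, and the numbers of outer and inner ones differ;
\item[\textup{(c)}] $d$ is even and $\{A^0\le\tau\}$ has non-zero Euler characteristic.
\end{itemize}
\end{theorem}

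Strong convexity persists at nearby levels, so these theorems contain Theorem 1.1 of \cite{Ivr}. They also give the following.

\begin{corollary}\label{cor}
Let $\tau$ be regular, $\vartheta>0$ arbitrary, and $h$ sufficiently small.

\textup{(i)} For every lattice, $\Spec(A_h)\supset[\tau-\epsilon,\tau+\epsilon]$ with $\epsilon>0$ independent of $h$, in each of the following cases:
\begin{itemize}
\item $d=2$ and $\Sigma_\tau$ is connected;
\item $d\le3$ and $A^0$ is real-analytic;
\item $A^0$ is a convex function (no curvature assumption is made);
\item strong convexity holds with the same sign on all components (no antipodal condition is imposed).
\end{itemize}

\textup{(ii)} Let $\Sigma_\tau$ be unbalanced; for instance, let $A^0$ be real-analytic. Then in any dimension $d\ge2$, for almost every lattice, $\Spec(A_h)\supset[\tau-h^{\delta_0},\tau+h^{\delta_0}]$ with arbitrarily small $\delta_0>0$.
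\end{corollary}

In the second case of (i) we used that an analytic $A^0$ would be constant along a line of infinite contact, contrary to \eqref{symb}.

One might hope that regularity of the level is always enough. This is false, and the restrictions on the dimension above are sharp.

\begin{theorem}\label{counter}
\textup{(i)} For $d=2$ there is a smooth $A^0$ for which $0$ is a regular level and $\Sigma_0$ consists of six strongly convex curves, with the following property. For every lattice and all small $h$ there is $B$ satisfying \eqref{symb} such that $0\notin\Spec(A_h)$ with $\varepsilon=h$.

\textup{(ii)} Let $d\ge3$ and $\Gamma=(2\pi\bZ)^d$. There is a smooth $A^0$ for which $0$ is a regular level and $\Sigma_0$ is unbalanced, with the following property. For $0<\vartheta<1/(3d+3)$ and all small $h$ with $1/h\in\bZ$ there is $B$ satisfying \eqref{symb} such that $0\notin\Spec(A_h)$ with $\varepsilon=h^\vartheta$. For $d\ge4$ one can take for $A^0$ an elliptic polynomial.
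\end{theorem}

In (i) condition (C) holds, and in (ii) condition (U) holds. So neither can be removed from Theorem~\ref{main}.

\subsection{Idea of the proof and the plan of the paper}

In a gap the number of eigenvalues of $A_h(p)$ below $\lambda$ does not depend on $p$. We exhibit a non-zero Fourier coefficient of this counting function. This method goes back to \cite{DT}; see also \cite{HM,ParSob1}. In those papers the effect of the perturbation is bounded in absolute value, which restricts the dimension. Here we show that the resonant points contribute only $O(h^\infty)$ to a suitable coefficient.

In Section~\ref{s2} we apply the gauge transformation of \cite{Sob,ParSob,IvrIDS} and split the operator into blocks. By (C), the normals within a block are almost equal. The geometric argument is an adaptation of Nekhoroshev's \cite{Nek}; for quantum versions under steepness see \cite{BL}.

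In Section~\ref{s3} we eliminate the resonant blocks by a complex shift of $p$. What remains is the Fourier transform of a domain, and (U) prevents its stationary points from cancelling. The use of high order differences of the phases follows the treatment of the ball in \cite{ParSob1}.

Section~\ref{s4} proves Theorem~\ref{cond}. Part (ii) uses Yomdin's quantitative Sard method \cite{Yom}, which was brought into Nekhoroshev theory in \cite{Nie,BN}. There the Hamiltonian is generic; here it is fixed and only the lattice moves. Section~\ref{s5} proves Theorem~\ref{counter}, and Section~\ref{s6} lists what remains open.

\section{Reduction of operator}\label{s2}

\subsection{Reduction}

Suppose that Theorem~\ref{main} fails. We may assume that $\sigma,\vartheta\le1$. A constant of size $h^{\delta_0}$ can be absorbed into $\varepsilon B$ after decreasing $\vartheta$. So there are a sequence $h\to0$ and levels $\lambda=\lambda_h\in I$ such that no band contains $[\lambda-t,\lambda+t]$. We may assume that $\lambda_h\to\tau\in I$. All estimates in Sections~\ref{s2} and~\ref{s3} are along this sequence.

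Fix an integer $s\ge2$ with $(d+1)/(s-1)\le\sigma$, and put
\begin{equation}\label{par}
\delta=\frac{\vartheta}{s+3d+10},\quad\rho=h^\delta,\quad\beta=\rho^{(\alpha/2)^d},\quad r=h^{-\varkappa},\quad\ell=\rho/r .
\end{equation}
Here $\varkappa>0$ is so small that
\begin{equation}\label{par2}
r^{L+d+3}\le\min\bigl(\beta^{-1},\,h^{-1/(s-1)},\,h^{-\sigma/4}\bigr).
\end{equation}
In particular $\beta\ge\rho\ge\ell\ge h^{1/9}$.

First we make the operator bounded. Take a smooth $w(\xi)\in(0,1]$, equal to $1$ on a ball containing $\{A^0\le\max I+1\}$ and to $|\xi|^{-m/2}$ for large $|\xi|$. Put
\[
H=w(A_h-\lambda)w=a+b,\qquad a=w^2(A^0-\lambda).
\]
Then $a$ is bounded with all derivatives and $a\ge c>0$ outside the ball. By \eqref{act} and Peetre's inequality, the symbol $b$ is $O(h^\vartheta)$ with all derivatives.

Let $n(p,\mu)$ be the number of eigenvalues of $H(p)$ below $\mu$. It is $O(h^{-d})$ for $\mu\le c/2$. Since $0<w\le1$, the variational principle shows that $A_h(p)$ has at most $n(p,t)$ eigenvalues below $\lambda+t$ and at least $n(p,-t)$ below $\lambda-t$. If $n(p_1,t)<n(p_2,-t)$ for some $p_1,p_2$, one band would therefore contain $[\lambda-t,\lambda+t]$. Hence there is an integer $n_0=O(h^{-d})$ with
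\begin{equation}\label{n0}
n(p,-t)\le n_0\le n(p,t)\qquad\text{for all }p.
\end{equation}

Let $S$ be the class of periodic symbols with $|\nabla^jq_\theta|\le C_{jN}\rho^{-j}(1+|\theta|)^{-N}$ for all $j,N$. We identify symbols with operators. By \eqref{act} these are uniformly bounded in all fibres. The product $qq'$ has coefficients
\[
\sum_{\theta_1+\theta_2=\theta}q_{\theta_1}(\xi+h\theta_2/2)\,q'_{\theta_2}(\xi-h\theta_1/2),
\]
so $[S,S]\subset h\rho^{-1}S$.

\begin{proposition}\label{gauge}
There are a periodic unitary operator $U$ and a real symbol $z\in h^\vartheta S$ such that $\cH=a+z$ satisfies $\|U^*HU-\cH\|\le t/2$ in every fibre, and
\begin{equation}\label{res}
z_\theta(\xi)=0\quad\text{if }|\theta|>r\text{ or }|\theta\cdot\nabla a(\xi)|\ge\rho .
\end{equation}
\end{proposition}

\begin{proof}
Take an even real $\chi\in C_0^\infty(-1,1)$, equal to $1$ near $0$, and put $\chi_\theta=\chi(\theta\cdot\nabla a/\rho)$. Suppose that we have reached $a+z+b$, where $z\in h^\vartheta S$ satisfies the second part of \eqref{res} and $b\in\mu S$ with $\mu\le h^\vartheta$. Initially $z=0$. Define a real symbol $q\in\mu\rho^{-1}S$ by
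\[
q_0=0,\qquad q_\theta=i(1-\chi_\theta)\,b_\theta/(\theta\cdot\nabla a).
\]
The coefficients of $\frac ih[a,q]$ are
\[
\tfrac ih\bigl(a(\xi+h\theta/2)-a(\xi-h\theta/2)\bigr)q_\theta=-(1-\chi_\theta)b_\theta\pmod{h^2\mu\rho^{-1}S}.
\]
The map $\frac ih[\,\cdot\,,q]$ sends $S$ into $\mu\rho^{-2}S$, and $\mu\rho^{-2}\le h^{\vartheta/2}$.

Expand $e^{-iq/h}(a+z+b)e^{iq/h}$ by Taylor's formula with integral remainder. Up to an operator whose norm is an arbitrarily high power of $h$, we get $a+z'+b'$ with $z'_\theta=z_\theta+\chi_\theta b_\theta$ and $b'\in\mu h^{\vartheta/2}S$. After finitely many steps the errors are $o(t)$. Finally we discard the terms with $|\theta|>r$, whose sum has norm $O(h^\infty)$.
\end{proof}

Take a smooth non-increasing $F$ with $F=1$ on $(-\infty,-1]$ and $F=0$ on $[1,\infty)$. Put $f_\pm(\mu)=F(\mu/t\mp3)$. Then \eqref{n0} gives
\begin{equation}\label{n1}
\Tr f_-(\cH(p))\le n_0\le\Tr f_+(\cH(p)).
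\end{equation}

\subsection{Classification of resonant points}

Let $\Omega=\{\xi\in h\Gamma^*:|a(\xi)|\le\rho\}$. Then $\#\Omega\le C\rho h^{-d}$, and $a=A^0-\lambda$ near $\Omega$. Join two distinct points $\xi$, $\xi+h\theta$ of $\Omega$ if $z_\theta(\xi+h\theta/2+p)\ne0$ for some $|p|\le\ell$. By \eqref{res}, at both ends of such an edge
\begin{equation}\label{edge}
0<|\theta|\le r,\qquad|\theta\cdot\nu|\le C\rho .
\end{equation}
We call the connected components $\fX$ of this graph \emph{clusters}. A cluster is \emph{resonant} if it has more than one point.

\begin{proposition}\label{cluster}
For every cluster $\diam\nu(\fX)\le\beta$.
\end{proposition}

\begin{proof}
Put $\beta_n=\rho^{(\alpha/2)^n}$. We prove by induction on $n\le d$ that, if the steps of a path span a space $V$ of dimension $n$, then the normals at its vertices form a set of diameter at most $\beta_n$. The case $n=0$ is trivial.

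Suppose that $n\ge1$ and that the diameter exceeds $\beta_n$. Let $\xi$ be any vertex of the path. Since $\beta_n>2\beta_{n-1}$, we can walk from $\xi$ along the path, in one of the two directions, until $|\nu-\nu(\xi)|$ first exceeds $\beta_{n-1}$. One step changes $\nu$ by $O(hr)$, so $|\nu-\nu(\xi)|\le2\beta_{n-1}$ on this piece. By the induction hypothesis its steps span $V$. Thus by \eqref{edge} the space $V$ has a basis $\theta_i\in\Gamma^*$ with
\[
|\theta_i|\le r,\qquad|\theta_i\cdot\nu(\xi)|\le Cr\beta_{n-1}.
\]
The volume spanned by independent lattice vectors is bounded below. So Cramer's rule gives $|\pi_V\nabla a(\xi)|\le Cr^d\beta_{n-1}$.

This holds at every vertex, hence on the polygonal line $K$ through the vertices. Also $|a|\le C\rho$ on $K$. By (C) and \eqref{par2},
\[
\diam\nu(K)\le Cr^{L+d}\beta_{n-1}^\alpha=Cr^{L+d}\beta_n^2<\beta_n,
\]
which is a contradiction.
\end{proof}

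\subsection{Structure of operator $\cH$}

For $|p|\le\ell$ we identify $\ell^2(p+h\Gamma^*)$ with $\ell^2(h\Gamma^*)$. Let $\cG(p)$ be the diagonal part of $\cH(p)$. Its entries are $g(\xi+p)$, where $g=a+z_0$. Put
\[
\cH'(p)=\cG(p)+1_\Omega\bigl(\cH(p)-\cG(p)\bigr)1_\Omega .
\]
This operator is the direct sum of Hermitian matrices $M_\fX(p)$, one for each cluster, and of a diagonal operator outside $\Omega$. The entries of the latter have modulus at least $\rho/2$.

\begin{proposition}\label{trunc}
Uniformly in $|p|\le\ell$, we have $\Tr f_\pm(\cH(p))=\Tr f_\pm(\cH'(p))+O(h^\infty)$.
\end{proposition}

\begin{proof}
Let $\cH_\kappa=\cH'+\kappa(\cH-\cH')$, $0\le\kappa\le1$. Let $u$ be a unit eigenvector of $\cH_\kappa$ with eigenvalue $\mu$, $|\mu|\le4t$. Denote by $u_j$ its restriction to $\{|a|>\rho/4+jC_1hr\}$, where $C_1=\sup|\nabla a|$.

On these sets $|g(\xi+p)-\mu|\ge\rho/8$. The off-diagonal part of $\cH_\kappa$ has norm $O(h^\vartheta)$ and range at most $hr$. So the eigenvalue equation gives $\|u_{j+1}\|\le Ch^\vartheta\rho^{-1}\|u_j\|$. Hence $\|u-1_\Omega u\|=O(h^\infty)$, and $\langle(\cH-\cH')u,u\rangle=O(h^\infty)$.

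It remains to note that $\partial_\kappa\Tr f_\pm(\cH_\kappa)$ is a sum of $O(h^{-d})$ terms $f_\pm'(\mu)\langle(\cH-\cH')u,u\rangle$.
\end{proof}

Let $\nu_0$ be the normal at any point of $\fX$, and let $M=M_\fX$. For a unit vector $e$, the derivative $\partial_eM$ differs from the diagonal matrix with entries $e\cdot\nabla a(\xi+p)$ by $O(h^\vartheta/\rho)$ in norm. So Proposition~\ref{cluster} gives, for $|p|\le\ell$,
\begin{equation}\label{M}
\begin{gathered}
\partial_{\nu_0}M\ge c,\qquad\|\partial_eM\|\le C\beta\quad(e\perp\nu_0),\\
\|\nabla^jM\|\le C_j\rho^{1-j}\quad(j\ge0).
\end{gathered}
\end{equation}
The diagonal part of $M$ satisfies the same estimates.

\section{Proof of Theorem~\ref{main}}\label{s3}

Take $\psi\ge0$ in $C_0^\infty(\{|p|<1\})$ with $\int\psi=1$, and let $\psi_\ell(p)=\ell^{-d}\psi(p/\ell)$. For $y\in\Gamma$ put
\[
\langle G\rangle_y=\int\psi_\ell(p)\,G(p)\,e^{iy\cdot p/h}\,dp .
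\]
Since $\ell/h\ge h^{-1/2}$, we have $\langle1\rangle_y=O((h/|y|)^\infty)$ for $y\neq0$.

\subsection{Resonant points}

\begin{proposition}\label{wegner}
For $y\in\Gamma\setminus0$ we have $|\langle\Tr f_+(\cH')\rangle_y|\le Crth^{-d}$.
\end{proposition}

\begin{proof}
By \eqref{n1} and Proposition~\ref{trunc},
\[
|\Tr f_+(\cH')-n_0|\le\Tr(f_+-f_-)(\cH')+O(h^\infty).
\]
Only the clusters contribute to the trace on the right. Write $f_+-f_-=-\phi'$ with $0\le\phi\le Ct$. By \eqref{M},
\[
\Tr(f_+-f_-)(M)\le-C\Tr\bigl(\phi'(M)\,\partial_{\nu_0}M\bigr)=-C\,\partial_{\nu_0}\Tr\phi(M).
\]
Integrating by parts against $\psi_\ell$ gives at most $Ct\ell^{-1}\#\fX$. The sum over clusters is at most $Ct\ell^{-1}\rho h^{-d}=Crth^{-d}$.
\end{proof}

Call $y\in\Gamma\setminus0$ \emph{non-resonant} if $|\theta\cdot y|\ge\frac12r^{-d-1}|y|$ for all $\theta\in\Gamma^*$ with $0<|\theta|\le r$.

\begin{proposition}\label{shift}
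Let $y$ be non-resonant. Let $M$ be the matrix of a resonant cluster, or its diagonal part. Then $\langle\Tr f_+(M)\rangle_y=O(h^\infty)$, uniformly in $y$ and in the cluster.
\end{proposition}

\begin{proof}
Take for $\nu_0$ the normal at an end of an edge. Write $y/|y|=\kappa e+\kappa'\nu_0$, with a unit vector $e\perp\nu_0$ and $\kappa\ge0$. By \eqref{edge} we have $\frac12r^{-d-1}\le\kappa r+C\rho$, so $\kappa\ge\frac14r^{-d-2}\gg\beta$. By \eqref{M}, if $C_2$ is large, the vectors $\eta_\pm=e\pm C_2\beta\nu_0$ satisfy
\begin{equation}\label{eta}
\pm\partial_{\eta_\pm}M\ge\beta,\qquad\eta_\pm\cdot y\ge\beta|y| .
\end{equation}

Since $\|M\|\le1$, we may cut $f_+$ off to a compact support. Then $f_+(M)=\int\hat f(T)e^{iTM}dT$ with $\int(1+|T|)|\hat f|\,dT\le Ct^{-C}$. So it suffices to prove that
\[
\langle\Tr e^{iTM}\rangle_y=(1+|T|)\,O(h^\infty).
\]

Let $\eta=\eta_+$ if $T\ge0$, and $\eta=\eta_-$ otherwise. Fix $N$. For a function $G(p)$ and $0\le v\le h^{1/2}$ put $G^{[v]}=\sum_{j\le N}(iv\partial_\eta)^jG/j!$. Then
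\[
(\partial_v-i\partial_\eta)G^{[v]}=-i(iv)^N\partial_\eta^{N+1}G/N! .
\]
By \eqref{M} we have $\operatorname{Im}M^{[v]}=v\,\partial_\eta M+O(v^3\rho^{-2})$. So \eqref{eta} gives $T\operatorname{Im}M^{[v]}\ge0$, and hence $\|e^{iTM^{[v]}}\|\le1$. Consider
\[
J(v)=\int\psi_\ell^{[v]}(p)\,\Tr e^{iTM^{[v]}(p)}\,e^{iy\cdot(p+iv\eta)/h}\,dp .
\]
To compute $J'(v)$ we may apply $\partial_v-i\partial_\eta$ to the integrand. This operator annihilates the last factor, whose modulus is at most $e^{-v\beta|y|/h}$. Therefore
\[
|J'(v)|\le C_N\,\#\fX\,(1+|T|)\,v^N\ell^{-N-1},\qquad J(h^{1/2})=O(h^\infty).
\]
Since $\ell\ge h^{1/9}$ and $N$ is arbitrary, $J(0)$ has the required bound.
\end{proof}

For non-resonant $y$ we may thus replace $\cH'$ by $\cG$ in Proposition~\ref{wegner}. The function $\Tr f_+(\cG(p))=\sum_{\xi\in h\Gamma^*}f_+(g(\xi+p))$ is $h\Gamma^*$-periodic, and its Fourier coefficients are $O(h^{-d})$. Expanding it in a Fourier series, we get
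\[
\langle\Tr f_+(\cG)\rangle_y=\frac{h^{-d}}{|\bR^d/\Gamma^*|}\int f_+(g(\xi))\,e^{iy\cdot\xi/h}\,d\xi+O(h^\infty).
\]
The set $\{|g|\le4t\}$ has volume $O(t)$. We conclude that for every non-resonant $y$
\begin{equation}\label{upper}
\Bigl|\int_{\{g<0\}}e^{iy\cdot\xi/h}\,d\xi\Bigr|\le Crt\le Ch^{(d+1)/2+3\sigma/4}.
\end{equation}

\subsection{Non-resonant points}\label{s32}

We now find $y$ for which \eqref{upper} is false. Let $\omega$ and $Q$ satisfy \eqref{U} for $\Sigma_\tau$. Write $Z(\omega)=\{\xi_1,\dots,\xi_k\}$ and $Q_j=Q_{\xi_j}$, and let $\mathcal J=\{j:Q_j=Q\}$.

For $y$ in a conic neighbourhood of $\omega$, the points of $\Sigma_\tau$ with normal parallel to $y$ are given by $k$ smooth functions $\xi_j(y)$. The functions $\phi_j(y)=y\cdot\xi_j(y)$ are homogeneous of degree $1$, and
\begin{equation}\label{hess}
\nabla\phi_j=\xi_j,\qquad\nabla^2\phi_j(\omega)\big|_{\omega^\perp}=-Q_j^{-1}.
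\end{equation}
By \eqref{par}, $g\to A^0-\tau$ in $C^{s+3d+3}$ near $\{A^0\le\tau\}$. So the functions $\phi_j^h$, defined in the same way for $\{g=0\}$, converge to $\phi_j$ in $C^{s+1}$ near $\omega$.

Apply the divergence theorem and then the stationary phase method \cite[Theorems 7.7.1 and 7.7.5]{Hor}. Its remainder is uniform for phases bounded in $C^{3d+1}$. If $y\in\Gamma$ and $y/|y|\to\omega$, we obtain
\begin{equation}\label{stat}
\int_{\{g<0\}}e^{iy\cdot\xi/h}d\xi=-i(2\pi)^{\frac{d-1}2}\Bigl(\frac h{|y|}\Bigr)^{\frac{d+1}2}\Bigl(\sum_{j=1}^kc_je^{i\phi_j^h(y)/h}+o(1)\Bigr),
\end{equation}
where $c_j=(\nu(\xi_j)\cdot\omega)\,|\det Q_j|^{-1/2}e^{i\pi\sgn Q_j/4}$. Condition (U) says that $\sum_{j\in\mathcal J}c_j\ne0$.

\medskip\noindent\emph{Step I. Choosing a progression.}
For $j\in\mathcal J$ and $l\notin\mathcal J$ let $\phi_{jl}=\phi_j-\phi_l$. By \eqref{hess}, $\partial_u^2\phi_{jl}(\omega)\ne0$ for some vector $u$. This derivative is homogeneous of degree $-1$, so $\partial_\omega^{s-2}\partial_u^2\phi_{jl}(\omega)\neq0$. Thus $e\mapsto\partial_e^s\phi_{jl}(\omega)$ is a non-zero polynomial. Fix $e\in\Gamma$ at which none of these polynomials vanishes.

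By van der Waerden's theorem there is $W$ such that every colouring of $\{0,\dots,W\}$ in $k^2$ colours contains a monochromatic arithmetic progression of length $s+1$. Fix $K_0\ge1$ with $W^s|\partial_e^s\phi_{jl}(\omega)|\le K_0$ for all our pairs $(j,l)$. Put $R=(K_0/h)^{1/(s-1)}$.

The unit vectors $\omega'$ such that $|\theta\cdot\omega'|<r^{-d-1}$ for some $\theta\in\Gamma^*$, $0<|\theta|\le r$, form a set of measure $O(1/r)$. Choose $\omega_h\to\omega$ outside this set. Take $y_0\in\Gamma$ at a bounded distance from $R\omega_h$, and let $y_n=y_0+ne$ for $0\le n\le W$. Since $R\ge r^{d+3}$, all $y_n$ and their non-zero multiples are non-resonant.

\medskip\noindent\emph{Step II. Separating the phases.}
Let $\phi^h_{jl}=\phi_j^h-\phi_l^h$. By homogeneity, the $s$-th difference with step $q$ of the sequence $n\mapsto\phi_{jl}^h(y_n)/h$ equals
\[
q^sK_0^{-1}\bigl(\partial_e^s\phi_{jl}(\omega)+o(1)\bigr),\qquad1\le q\le W .
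\]
Its distance from $2\pi\bZ$ is therefore at least some constant $c_*>0$.

Suppose that for each $n$ there were a pair $(j,l)$ with $\dist(\phi^h_{jl}(y_n)/h,2\pi\bZ)<2^{-s}c_*$. Colour $n$ by this pair. On a monochromatic progression the $s$-th difference would be closer than $c_*$ to $2\pi\bZ$, which is impossible. So for some $n=n(h)$ all these distances are at least $2^{-s}c_*$.

Pass to a subsequence along which $e^{i\phi_j^h(y_n)/h}\to\zeta_j$ for each $j$. Then $\zeta_j\ne\zeta_l$ for $j\in\mathcal J$, $l\notin\mathcal J$.

\medskip\noindent\emph{Step III. Conclusion.}
Suppose that $\sum_jc_j\zeta_j^q=0$ for $q=1,\dots,k$. By the Vandermonde determinant, the sum of $c_j$ over each group of equal $\zeta_j$ would vanish. The set $\mathcal J$ is a union of such groups, so this contradicts (U).

Hence for some $q\le k$ the bracket in \eqref{stat} with $y=qy_n$ has a non-zero limit. The integral then has modulus at least
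\[
c(h/R)^{(d+1)/2}\ge c'h^{(d+1)/2+\sigma/2}.
\]
This contradicts \eqref{upper} and proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{cond}}\label{s4}

\subsection{Condition (C) for every lattice}

For small $\rho_0$ the cases $\dim V=0$ and $\dim V=d$ are trivial. If $\dim V=d-1$, then $\nu$ is within $C\rho$ of one of the two unit normals to $V$. It is the same normal on all of $K$, since $K$ is connected. This proves (i)(a).

In (i)(b) there remains the case when $K$ is a segment, with unit direction $e$. By compactness there is $j_0$ such that $\max_{1\le j\le j_0}|\partial_e^jA^0|\ge c$ near $\bigcup_{\lambda\in I}\Sigma_\lambda$, for all unit $e$. On any subsegment of $K$ of length $l\le c'$, one of these derivatives has modulus at least $c/2$ throughout. Taking the $j$-th difference we get $l^j\le C\rho$. So $\diam K\le C\rho^{1/j_0}$.

In (i)(c), $K$ lies within $C\rho$ of one component of $\Sigma_\lambda$. Project two points of $K$ to points $\xi,\xi'$ of this component, and let $n,n'$ be the exterior normals there. Then $|n\cdot(\xi'-\xi)|\le C\rho$. The body contains a ball of a fixed radius $R_0$ tangent at $\xi'$, and hence the point $\xi'-R_0n'+R_0n$. By convexity
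\[
n\cdot(\xi'-\xi)+R_0(1-n\cdot n')\le0 .
\]
So $|n-n'|\le C\rho^{1/2}$.

\subsection{Condition (C) for almost every lattice}

\begin{lemma}\label{sard}
Let $\Phi(x,z)$ range over a bounded subset of $C^{4q+1}$ on a box in $\bR\times\bR^{q-1}$. Consider the set of $x$ for which there is $z$ with
\begin{equation}\label{near}
|\Phi|+|\nabla_z\Phi|\le C_1\mu^4,\qquad|\partial_x\Phi|\ge c_1\mu .
\end{equation}
This set has measure $O(\mu^2)$ as $\mu\to0$.
\end{lemma}

\begin{proof}
Cover the box by $O(1/\mu)$ cubes of side $\mu^{1/q}$. On each cube replace $\Phi$ by its Taylor polynomial $\Pi$ of degree $4q$. The error in $C^1$ is $O(\mu^4)$. So the points in question lie in the semi-algebraic subset of the cube defined by \eqref{near} for $\Pi$, with other constants.

We use definable choice and $C^1$ cell decomposition for semi-algebraic families \cite[Chapters 3, 6, 7]{vdD}. They show that the projection of this subset to the $x$-axis is a union of a bounded number of points and intervals, and that over each of these intervals $E$ there is a $C^1$ section $z(x)$ for which $\Pi(x,z(x))$ and all coordinates of $z(x)$ are monotone. The bound depends only on $q$. Then
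\[
c\mu|E|\le\int_E|\partial_x\Pi|\,dx\le\int_E\Bigl|\frac d{dx}\Pi(x,z(x))\Bigr|dx+C\mu^4\int_E|z'|\,dx\le C\mu^4 .
\]
Each cube therefore contributes $O(\mu^3)$.
\end{proof}

\begin{proposition}\label{generic}
Let $1\le n\le d-1$ and $\alpha=4^{-d}/d$. Consider the $n$-dimensional subspaces $V$ such that some translate of $V$ contains a connected set $K$ with $\diam K\ge\rho^\alpha$, on which $|A^0-\tau|+|\pi_V\nabla A^0|\le\rho$. They form a set of outer measure $O(\rho^{4^{-d}})$ in the Grassmannian.
\end{proposition}

\begin{proof}
Let $k=d-n$. After a permutation of coordinates, $V=\{(v,Tv)\}$, where $T$ is a $k\times n$ matrix with entries in $[-1,1]$. The translates of $V$ are $\{(v,Tv+p)\}$. Put $G(T,p,v)=A^0(v,Tv+p)-\tau$. On $K$ the variables $p,v$ are bounded, and
\[
|G|+|\nabla_vG|\le C\rho,\qquad|\nabla_pG|\ge c .
\]

Since $K$ is connected, it contains points $v_0,\dots,v_k$ whose $l$-th coordinates $t_0,\dots,t_k$ are $c\rho^\alpha$-separated, for some $l$. The $k+1$ vectors $N_i=\nabla_pG(T,p,v_i)$ lie in $\bR^k$. So $\sum c_iN_i=0$ for some unit vector $(c_i)$. Put
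\[
w_j=\sum_ic_it_i^jN_i,\qquad\mu_j=\rho^{4^{-j}},\qquad0\le j\le k .
\]
By Lagrange interpolation, each $c_iN_i$ is a combination of the $w_j$ with coefficients $O(\rho^{-k\alpha})$. Hence $\max_j|w_j|\ge c\rho^{k\alpha}>\mu_k$ for small $\rho$. Since $w_0=0$, there is a first $j\ge1$ with $|w_j|>\mu_j$. Put $\mu=\mu_j$. Then $|w_{j-1}|\le\mu^4$ and $\rho\le\mu^4$.

Now consider the fixed smooth function
\[
\Phi(T,z)=\sum_i\gamma_i\,G(T,p,v_i),\qquad z=(p,v_0,\dots,v_k,\gamma_0,\dots,\gamma_k).
\]
At $\gamma_i=c_it_i^{j-1}$ we have $\nabla_p\Phi=w_{j-1}$. The gradient of $\Phi$ with respect to the $l$-th column of $T$ is $w_j$. All other $z$-derivatives, and $\Phi$ itself, are $O(\rho)$. So \eqref{near} holds, with $x$ an entry of $T$ and with $z$ in a fixed box.

There are finitely many choices of $j$ and of the entry. For each of them Lemma~\ref{sard} and Fubini's theorem bound the measure of such $T$ by $C\mu^2\le C\rho^{4^{-d}}$.
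\end{proof}

Let $\kappa=4^{-d}/(2d^2)$ and $\rho=2^{-j}$. The elements of $\Gamma^*$ of length at most $\rho^{-\kappa}$ span $O(\rho^{-\kappa d^2})$ subspaces $V$. For each of them $OV$ is uniformly distributed in the Grassmannian when $O$ is uniformly distributed in $SO(d)$. By the Borel--Cantelli lemma, for almost every $O$ and all large $j$, none of the spaces $OV$ is exceptional in the sense of Proposition~\ref{generic}.

This gives \eqref{C} for $2^{-j-1}<\rho\le2^{-j}$ and $r\le2^{\kappa j}$. For $r>2^{\kappa j}$ the estimate \eqref{C} is trivial with $L=\alpha/\kappa$. Statement (ii) is proved.

\subsection{Condition (U)}

(a) Suppose that $A^0$ is analytic and (U) fails. Let $\Sigma'$ be a component enclosing the largest volume. Take a small ball of regular directions and the branches $\xi_j(\omega)$ of Subsection~\ref{s32}, numbered so that $\xi_1(\omega)\in\Sigma'$.

For each $\omega$ in the ball there is $j$ with $\nu(\xi_j)=-\nu(\xi_1)$ and $Q_{\xi_j}=Q_{\xi_1}$. Finitely many closed sets thus cover the ball, so one $j$ serves on a smaller ball. There $\xi_j-\xi_1$ is a constant vector $b$, by \eqref{hess}.

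Hence $A^0(\cdot+b)-\tau$ vanishes on an open part of $\Sigma'$, and by analyticity on all of $\Sigma'$. So $\Sigma'+b$ is also a component enclosing the largest volume. Such a component is not enclosed by any other and is therefore outer. This gives $\nu(\xi_j)=\nu(\xi_1)$, a contradiction.

(b) For regular $\omega$, each convex component contains exactly one point of $Z(\omega)$ with $Q_\xi>0$. At this point $\nu\cdot\omega=-1$ if the component is outer, and $\nu\cdot\omega=1$ if it is inner. So the sums \eqref{U} with $Q>0$ cannot all vanish.

(c) The Jacobian of the Gauss map has the sign of $(-1)^{d-1}\det Q_\xi$ where $\nu=\omega$, and the sign of $\det Q_\xi$ where $\nu=-\omega$. So for even $d$
\[
\sum_{\xi\in Z(\omega)}(\nu(\xi)\cdot\omega)\sgn(\det Q_\xi)=-2\deg\nu .
\]
By Hopf's theorem $\deg\nu$ is the Euler characteristic of $\{A^0\le\tau\}$. Hence one of the sums \eqref{U} is non-zero.\qed

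\section{Proof of Theorem~\ref{counter}}\label{s5}

We describe perturbations by their matrices in the fibres, as in \eqref{act}. All matrices which we add have entries that are smooth in $\xi$, and both of their indices stay in a fixed compact set. Call such an operator \emph{negligible} if its entries are $O(h^\infty)$ with all derivatives. Only frequencies $|\theta|\le C/h$ occur, so its symbol is then $O(h^\infty)$ with all derivatives. Any operator of this kind becomes negligible after multiplication by a sufficiently small positive number depending on $h$.

\subsection{A balanced surface}

Let $u_1,u_2,u_3\in\bR^2$ be unit vectors at mutual angles $2\pi/3$. Let $b_i$ be $u_i$ turned through $\pi/2$, and let $b_\pm=(\pm10,0)$. Take a smooth radial probability density $\mu$ supported in the disc of a small radius $\epsilon$, and put
\[
f_i(y)=\int|y\cdot(u_i+u)|\,\mu(u)\,du .
\]
This function is convex, homogeneous of degree $1$, and smooth for $y\ne0$. It equals $|y\cdot u_i|$ when $|y\cdot u_i|\ge\epsilon|y|$. Define convex bodies $K_1,\dots,K_6$ by their support functions
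\begin{gather*}
\phi_1=\epsilon|y|+f_1+f_2+f_3,\qquad\phi_2=\epsilon|y|+b_+\cdot y,\qquad\phi_3=\epsilon|y|+b_-\cdot y,\\
\phi_{3+i}=\epsilon|y|+f_i+b_i\cdot y\quad(i=1,2,3).
\end{gather*}
Their boundaries are smooth and strongly convex.

The body $K_1$ contains the disc of radius $\sqrt3$. The body $K_{3+i}$ lies within $2\epsilon$ of the segment $b_i+[-u_i,u_i]$. These three segments are disjoint and lie in the disc of radius $\sqrt2$. So $K_4,K_5,K_6$ are disjoint and lie inside $K_1$, while $K_2,K_3$ lie outside it.

Parametrize a neighbourhood of $\partial K_j$ by $\Xi_j(\omega,v)=\nabla\phi_j(\omega)+v\omega$, where $|\omega|=1$ and $|v|<2v_0$. Choose a smooth $A^0$ with
\begin{equation}\label{six}
A^0(\Xi_j(\omega,v))=v\quad(j\le3),\qquad A^0(\Xi_j(\omega,v))=-v\quad(j\ge4),
\end{equation}
which has no other zeros and equals $|\xi|^2$ for large $|\xi|$. Let $G_i=\{\omega:|\omega\cdot u_i|\le2\epsilon\}$. These three sets are disjoint.

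Given $h$, replace $u_i,b_i,b_\pm$ by nearest points of $h\Gamma^*$. This changes each $\Xi_j$ by $O(h)$ in $C^\infty$. So there is $A^0_h=A^0+O(h)$, with the difference compactly supported, which satisfies \eqref{six} for the new $\Xi_j$ and $|v|<v_0$, and has no other zeros.

Outside $G_i$ we now have $\nabla f_i=\pm u_i\in h\Gamma^*$. Hence, modulo $h\Gamma^*$, all six $\Xi_j$ coincide outside $G_1\cup G_2\cup G_3$. Near $G_i$ we have
\[
\Xi_1\equiv\Xi_{3+i},\qquad\Xi_2\equiv\Xi_3\equiv\Xi_{3+l}\quad(l\ne i).
\]

The group $U(3)$ is connected. So there is a smooth unitary matrix $(U_{ij}(\omega))$ which near each $G_i$ is a permutation matrix with $U_{i1}=1$. Near the support of $U_{ij}$ the difference $\Xi_{3+i}-\Xi_j$ is a locally constant element of $h\Gamma^*$. Take a real $\chi\in C_0^\infty(-v_0,v_0)$ with $\chi(0)=1$. Define
\[
(Wu)(\Xi_{3+i})=\chi(v)\sum_{j=1}^3U_{ij}\,u(\Xi_j),\qquad(Wu)(\Xi_j)=\chi(v)\sum_{i=1}^3\overline{U_{ij}}\,u(\Xi_{3+i}),
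\]
for $i,j\le3$, and put $Wu=0$ elsewhere.

The operator $W$ is periodic and self-adjoint, and $e^{-1/h}W$ is negligible. Moreover $WA^0_h=-A^0_hW$ and $W^2=\chi(v)^2$. Therefore
\[
(A_h^0+e^{-1/h}W)^2=(A^0_h)^2+e^{-2/h}\chi(v)^2\ge ce^{-2/h}.
\]
This proves Theorem~\ref{counter}(i).

\subsection{A closed resonant channel}

Let $d\ge3$ and write $\xi=(\xi',\xi'')\in\bR^2\times\bR^{d-2}$. Let $\cC$ be a smooth simple closed curve in the plane $\xi''=0$, and let $\sn(\xi')$ be the signed distance to it. Near $\cC$ put
\[
X=X_1\partial_1+X_2\partial_2,\qquad X_1=\partial_2\sn,\quad X_2=-\partial_1\sn .
\]
This field is divergence-free and $X\sn=0$.

We need a smooth real $P$ on $\bR^d$, positive outside a compact set and having $0$ as a regular value. We require that near $\cC$, for some smooth $g>0$ and smooth real $\Phi$,
\begin{equation}\label{chan}
gP=X\Phi,\qquad\partial_j\Phi=0\ \text{ at the points of $\cC$ near }\supp X_j\quad(j=1,2).
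\end{equation}

\medskip\noindent\emph{Case $d\ge4$.} Let $\cC$ be the unit circle. It is the zero set of $w=(|\xi|^2-1)^2+|\xi''|^2$. Put
\[
P=\xi_1\xi_3+\xi_2\xi_4+w\,\xi_1\xi_2+\kappa w^2,\qquad g=1-8\kappa w\,\xi_1\xi_2|\xi'|^{-4},\qquad\kappa>0 .
\]
The polynomial $P$ is elliptic. On $\cC$ its gradient is $(0,0,\xi_1,\xi_2,0,\dots)\ne0$. Outside $\cC$, Sard's theorem applied to $P/w^2-\kappa$ shows that $0$ is a regular value of $P$ for almost every $\kappa$. Fix such a $\kappa$.

On each circle where $|\xi'|$ and $\xi''$ are constant, $w$ is constant and the mean of $\xi_1^2\xi_2^2$ is $|\xi'|^4/8$. So the mean of $gP$ is $\kappa w^2-\kappa w^2=0$. Hence $gP=X\Phi$, with $\Phi$ of zero mean on these circles. Since $gP=O(|\xi''|+\sn^2)$, the same is true of $\Phi$. This gives \eqref{chan}.

\medskip\noindent\emph{Case $d=3$.} Let $\cC$ contain a segment parallel to the $\xi_1$-axis. Let $l(\xi')$ be the arclength coordinate of the nearest point of $\cC$. Take a non-zero smooth function $e_1(l)$ supported inside the segment. Take a smooth function $e_2(l)$ on $\cC$ whose critical points all lie in $\{e_1'\ne0\}$. Near $\cC$ put $g=1$ and
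\[
\Phi=\sn\,e_1(l)+\xi_3e_2(l),\qquad P=X\Phi=(Xl)(\sn\,e_1'+\xi_3e_2').
\]
Then $\nabla P\ne0$ on $\cC$. On $\cC$ we have $\partial_j\Phi=e_1\partial_j\sn$. Over the segment $\partial_1\sn=0$ and $X_2=0$, so \eqref{chan} holds.

Extend $P$ smoothly so that it equals $|\xi|^2$ for large $|\xi|$. Then add a small multiple of a smooth non-negative function which vanishes exactly on a small closed neighbourhood of $\cC$ and is constant at infinity. By Sard's theorem the multiple can be chosen so that $0$ is a regular value.

\medskip
In both cases extend $g$ to a smooth positive function. Let $\{P\le0\}\subset\{|\xi|<R_0\}$ and $\mathcal U=\{|\xi|<2R_0\}$. Take $R>3R_0$ and $b\in\bZ^d$ with $|b|>R+3R_0$, and put
\begin{equation}\label{A0}
A^0(\xi)=P(\xi)\,P(\xi-b)\,(|\xi|^2-R^2).
\end{equation}
For $d\ge4$ this is an elliptic polynomial of degree $18$.

The level $0$ is regular. The surface $\Sigma_0$ consists of $\{P=0\}$, its translate by $b$ with the opposite normal, and a sphere. The first two parts cancel in \eqref{U}, so $\Sigma_0$ is unbalanced.

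Write $A^0=Ga$ with smooth $G\ge c>0$, where
\[
a=-gP\ \text{ on }\mathcal U,\qquad a=(gP)(\cdot-b)\ \text{ on }\mathcal U+b,\qquad a=1\ \text{ for large }|\xi| .
\]
It suffices to find a self-adjoint periodic $Y$, with compactly supported entries and with symbol $O(\varepsilon)$ in $C^\infty$, such that $a+Y$ is invertible in every fibre. Indeed, we can then take $A_h=G^{1/2}(a+Y)G^{1/2}$.

\subsection{Flat bands}

Let $\varepsilon=h^\vartheta$ with $\vartheta<1/(3d+3)$, and let $1/h\in\bZ$. Put $D_j=-ih\,\partial/\partial\xi_j$. Take a smooth real $2\pi$-periodic function $\varsigma$ with $\varsigma(x)=x$ for $|x|\le1$. Then $\varsigma(D_j)$ is a combination of shifts by multiples of $h$, with rapidly decreasing coefficients. Take a real cutoff $\chi$, equal to $1$ near $\cC$ and supported in a small neighbourhood of it. Put
\[
\cX=\tfrac12\,\chi\sum_{j=1}^2\bigl(X_j\,\varsigma(D_j)+\varsigma(D_j)X_j\bigr)\chi,\qquad\cP=gP+\varepsilon\cX .
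\]
The operator $\cX$ is periodic and self-adjoint, and its symbol is bounded with all derivatives.

Choose bump functions $\alpha_1,\dots,\alpha_k$ of $(\sn,\xi'')$, translates of one fixed bump scaled to width $h/\varepsilon$. We take them equal to $1$ near their centres, with disjoint supports in $\{|\sn|+|\xi''|\le\varepsilon^2\}$. Their number can be taken to be
\begin{equation}\label{k}
k\asymp(\varepsilon^3/h)^{d-1}\gg h^{-d(d-1)/(d+1)} .
\end{equation}
Put $\psi_i=\alpha_ie^{-i\Phi/(\varepsilon h)}$. By \eqref{chan}, $(gP-i\varepsilon hX)\psi_i=0$.

We claim that $\cP\psi_i=O(h^\infty)$ with all derivatives. Let $\chi_j$ be a cutoff which equals $1$ near $\supp X_j$ and is supported where \eqref{chan} applies. Then $\partial_j\Phi=O(\varepsilon^2)$ on $\supp\chi_j\psi_i$. Since $h\le\varepsilon^3$, the functions $D_j^N(\chi_j\psi_i)$ and $D_j^N(X_j\psi_i)$ are $O(\varepsilon^N)$ for every $N$.

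Now $|\varsigma(x)-x|\le C_N|x|^N$. So replacing $\varsigma(D_j)$ by $D_j$ on $\chi_j\psi_i$ and on $X_j\psi_i$ costs $O(h^\infty)$ in $L^2$. Also $X_j\varsigma(D_j)(1-\chi_j)\psi_i=O(h^\infty)$, by the decay of the Fourier coefficients of $\varsigma$. Finally $\frac12\sum(X_jD_j+D_jX_j)=-ihX$. Thus $\cP\psi_i=O(h^\infty)$ in $L^2$. Each derivative is bounded by a power of $1/h$, and the claim follows by interpolation.

In every fibre the restrictions of the $\psi_i$ are orthogonal, and their norms are at least $1$. Let $\Pi$ be the projection onto their span. Then $\cP'=(1-\Pi)\cP(1-\Pi)$ differs from $\cP$ by a negligible operator.

Take $\chi_0\ge0$ in $C_0^\infty(\mathcal U)$, positive on $\supp\chi\cup\{P=0\}$. Put $E=\kappa_1(1-\Pi)\chi_0(1-\Pi)$, with $\kappa_1>0$ so small that $E$ is negligible. Since $b\in h\bZ^d$, translation by $b$ identifies the lattice points in $\mathcal U$ with those in $\mathcal U+b$. Define $\cA$ to be
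\begin{equation}\label{block}
\begin{pmatrix}-\cP'&E\\E&\cP'\end{pmatrix}\quad\text{on }\mathcal U\cup(\mathcal U+b),
\end{equation}
and to be multiplication by $a$ elsewhere. Then $\cA-a$ has symbol $O(\varepsilon)$.

The kernel of \eqref{block} is exactly $\sK=\operatorname{ran}\Pi\oplus\operatorname{ran}\Pi$. Indeed, let $(u,v)$ be in the kernel and orthogonal to $\sK$. Pairing the first equation with $v$ and the second with $u$ gives $\langle Eu,u\rangle+\langle Ev,v\rangle=0$. So $\chi_0u=\chi_0v=0$. The equations then read $gPu=gPv=0$, whence $u=v=0$.

The matrix \eqref{block} anticommutes with $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so its spectrum is symmetric about $0$. Let $N_<(p)$ and $N_\le(p)$ count the points of $p+h\bZ^d$ in the open and the closed ball of radius $R$. We conclude that on $\sK^\perp$
\begin{equation}\label{count}
\cA(p)\text{ has $N_<(p)-k$ negative and $N_\le(p)-k$ non-positive eigenvalues.}
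\end{equation}
By the Landau--Hlawka estimate \cite{Hla}, both $N_<$ and $N_\le$ equal $h^{-d}$ times the volume of the ball, with an error $O(h^{-d(d-1)/(d+1)})$ uniform in $p$. So \eqref{k} gives
\begin{equation}\label{osc}
\max N_\le-\min N_<=o(k).
\end{equation}

\subsection{Opening the gap}

The flat bands can absorb the oscillation \eqref{osc}. The following lemma is a finite-dimensional relative of the spectral sections of \cite{MP}, with control of the rank.

\begin{lemma}\label{border}
Let $D$ be a smooth Hermitian endomorphism of a Hermitian vector bundle $\sF$ over a $d$-dimensional torus. Suppose that it has everywhere at least $n_-$ negative and $n_+$ positive eigenvalues. Let $q\ge\rk\sF-n_--n_++3d$. Then there are smooth maps $T:\bC^q\to\sF$ and $F=F^*:\bC^q\to\bC^q$ such that
\[
\begin{pmatrix}D&\kappa T\\\kappa T^*&\kappa^2F\end{pmatrix}
\]
is everywhere invertible for every $\kappa>0$.
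\end{lemma}

\begin{proof}
Complex $i\times j$ matrices of non-maximal rank form a set of real codimension $2(|i-j|+1)$. If $|i-j|\ge d$, a generic family over the torus avoids this set. Below, generic sections are taken from a finite-dimensional space of sections spanning every fibre.

Let $\phi$ be smooth, positive on $(0,\infty)$ and zero elsewhere. The map $\phi(\pm D)$ has rank at least $n_\pm$. So it sends $\max(n_\pm-d,0)$ generic sections to everywhere independent ones. These span a subbundle $\sE_\pm$ of the positive, respectively negative, spectral subspace of $D$. The form of $D$ is non-degenerate on $\sE=\sE_-\oplus\sE_+$.

The bundle $\sE^\perp$ has rank at most $q-d$, so it is spanned by $q$ generic sections. They define $T$, with range $\sE^\perp$. Let $F$ be the orthogonal projection onto $\ker T$.

By congruence we may take $\kappa=1$. Suppose that $Du+Tv=0$ and $T^*u+Fv=0$. The ranges of $T^*$ and $F$ are orthogonal, so $T^*u=Fv=0$. Thus $u\in\sE$ and $Du\perp\sE$, whence $u=0$. Then $Tv=Fv=0$, so $v=0$.
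\end{proof}

The operator $\cA$ is the identity outside a fixed cube. Take a large integer $R_1$ and a real $\chi_*\in C_0^\infty(\bR^d)$, equal to $1$ on this cube, with $\sum_{l\in R_1\bZ^d}\chi_*(\xi+l)^2=1$. The restrictions of $\chi_*$ to the cosets of $R_1\bZ^d$ in $p+h\bZ^d$ are orthonormal. They span a smooth bundle $\sY$ of finite rank over the torus $\bR^d/h\bZ^d$. It contains every vector supported in the cube, so $\cA$ is the identity on $\sY^\perp$.

The $\psi_i$ and their translates trivialize $\sK$, which has rank $2k$. Apply Lemma~\ref{border} to $\sF=\sY\ominus\sK$, $D=\cA|_\sF$ and $q=2k$. By \eqref{count} we can take $n_\pm$ with
\[
\rk\sF-n_--n_+=\max N_\le-\min N_< .
\]
So by \eqref{osc} the hypothesis of the lemma holds for small $h$.

Add $\left(\begin{smallmatrix}0&\kappa T\\\kappa T^*&\kappa^2F\end{smallmatrix}\right)$ to $\cA$ on $\sF\oplus\sK$, with $\kappa>0$ so small that this term is negligible. The result is invertible in every fibre and has the required form $a+Y$. This proves Theorem~\ref{counter}(ii).\qed

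\section{Discussion}\label{s6}

\subsection{Width of the overlap}
The half-width $h^{(d+1)/2+\sigma}$ in Theorem~\ref{main} exceeds those in Theorems 1.3 and 4.1 of \cite{Ivr}. For example, for $d=2$ the half-width there is at most $h^2|\log h|^{-1}$. Those theorems also separate one eigenvalue from all the others, which we do not prove. We do not claim that our exponent is optimal.

\subsection{Condition (U)}
Section 4.2 of \cite{Ivr} discusses the antipodal condition for disconnected strongly convex surfaces. By Theorem~\ref{cond} it is superfluous unless there are equally many outer and inner components. By Theorem~\ref{counter}(i) it cannot be omitted when there are three of each. We have not proved that every balanced surface admits a gap.

\subsection{Condition (C)}
For almost every lattice we obtain a window of half-width $h^{\delta_0}$ with arbitrary $\delta_0>0$. If $A^0$ is positively homogeneous near $\Sigma_\tau$, then (C) extends to nearby levels by scaling, and the window can be taken independent of $h$. We do not know whether this is so for a general $A^0$.

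If $\vartheta>(d+1)/2$, condition (C) is not needed for $\lambda\in I$ and small $\sigma$. Indeed, Proposition~\ref{gauge} then holds with $z=0$, so there are no resonant clusters. By Theorem~\ref{counter}(ii), (C) cannot be dropped when $d\ge3$ and $\vartheta<1/(3d+3)$. We leave the critical value of $\vartheta$ open.

\begin{thebibliography}{99}
\bibitem{BL} D.~Bambusi, B.~Langella, \emph{Globally integrable quantum systems and their perturbations}, arXiv:2403.18670.
\bibitem{BarPar} G.~Barbatis, L.~Parnovski, \emph{Bethe--Sommerfeld conjecture for pseudodifferential perturbation}, Comm. Partial Differential Equations 34 (2009).
\bibitem{BN} A.~Bounemoura, L.~Niederman, \emph{Generic Nekhoroshev theory without small divisors}, Ann. Inst. Fourier 62 (2012).
\bibitem{DT} B.~Dahlberg, E.~Trubowitz, \emph{A remark on two dimensional periodic potentials}, Comment. Math. Helv. 57 (1982).
\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.
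\bibitem{HM} B.~Helffer, A.~Mohamed, \emph{Asymptotic of the density of states for the Schr\"odinger operator with periodic electric potential}, Duke Math. J. 92 (1998).
\bibitem{Hla} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. 54 (1950).
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Ivr} V.~Ivrii, \emph{Bethe--Sommerfeld conjecture in semiclassical settings}, arXiv:1902.00335.
\bibitem{IvrIDS} V.~Ivrii, \emph{Complete semiclassical spectral asymptotics for periodic and almost periodic perturbations of constant operators}, arXiv:1808.01619.
\bibitem{LMPPS} J.~Lagac\'e, S.~Morozov, L.~Parnovski, B.~Pfirsch, R.~Shterenberg, \emph{The almost periodic gauge transform: an abstract scheme with applications to Dirac operators}, arXiv:2106.01888.
\bibitem{MP} R.~Melrose, P.~Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997).
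\bibitem{Nek} N.~Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly-integrable Hamiltonian systems}, Russian Math. Surveys 32 (1977).
\bibitem{Nie} L.~Niederman, \emph{Prevalence of exponential stability among nearly integrable Hamiltonian systems}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{Par} L.~Parnovski, \emph{Bethe--Sommerfeld conjecture}, Ann. Henri Poincar\'e 9 (2008).
\bibitem{ParSob1} L.~Parnovski, A.~Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. 107 (2001).
\bibitem{ParSob} L.~Parnovski, A.~Sobolev, \emph{Bethe--Sommerfeld conjecture for periodic operators with strong perturbations}, Invent. Math. 181 (2010).
\bibitem{Sob} A.~Sobolev, \emph{Integrated density of states for the periodic Schr\"odinger operator in dimension two}, Ann. Henri Poincar\'e 6 (2005).
\bibitem{Vel} O.~Veliev, \emph{Perturbation theory for the periodic multidimensional Schr\"odinger operator and the Bethe--Sommerfeld conjecture}, Int. J. Contemp. Math. Sci. 2 (2007).
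\bibitem{Yom} Y.~Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. 264 (1983).
\end{thebibliography}

\end{document}
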